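# The exact bandwidth range of the $L_1$-test of independence among continuous random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V_n$ be the $L_1$-distance between a kernel estimate of the joint density of $p\ge2$ random vectors, of total dimension $d$, and the product of the marginal estimates. Berrahou, Bouzebda and Douge proved that, under independence, $\sqrt n(V_n-\mathbb EV_n)$ has a normal limit free of the underlying density when $h_n\to0$ and $nh_n^{3d}\to\infty$. We show, for every square-integrable kernel, that a nondegenerate density-free limit exists if and only if $h_n\to0$ and $nh_n^d\to\infty$. We also obtain density-dependent limits when $nh_n^d$ tends to a constant or to zero. For compactly supported kernels we prove a Berry–Esseen bound valid for all bandwidths and all marginal laws. Finally, one random permutation of the data suffices to centre the statistic. The resulting test has asymptotically exact size for all marginal densities and is consistent against every dependent law.

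**Keywords:** asymptotic normality; bandwidth; Berry–Esseen bound; independence test; kernel density estimator; $L_1$-distance.

## 1. Introduction

Many nonparametric tests of independence measure a distance between the joint law and the product of its marginals. They use distribution functions (Hoeffding, 1948; Blum, Kiefer and Rosenblatt, 1961), characteristic functions (Székely, Rizzo and Bakirov, 2007), or densities in $L_2$ (Rosenblatt, 1975). The $L_1$-distance between densities is attractive because it is twice the total variation distance and needs no regularity to be defined.

Central limit theorems for $L_1$-norms of density estimates go back to Csörgő and Horváth (1988), Horváth (1991) and Beirlant and Mason (1995). Giné, Mason and Zaitsev (2003) treated every density on $\mathbb R$ under $nh_n^2\to\infty$, and Zaitsev (2014) gave rates under the same condition. Gretton and Györfi (2010) proved asymptotic normality of an $L_1$ independence statistic built on partitions with $o(n)$ cells.

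The closest work is Berrahou, Bouzebda and Douge (2021), hereafter BBD. Their Theorem 3.1 gives a density-free normal limit for the kernel statistic $V_n$ defined below. It requires bounded, compactly supported kernels and $nh_n^{3d}\to\infty$. This condition excludes the usual bandwidth $n^{-1/(d+4)}$ in every dimension $d\ge2$. Their test also restricts the integral to a bounded set near which the marginal densities are bounded.

We replace their bandwidth condition by $nh_n^d\to\infty$ and prove that this is necessary. We remove both restrictions on the kernel and, for the test, the truncation and the boundedness of the densities. We also describe what happens at and below the threshold.

The proofs do not use Poissonization. They study the change in $nV_n$ caused by adding one observation, which is bounded and has a local limit. Martingale arguments based on such increments are due to Kesten and Lee (1996) and Penrose and Yukich (2001), and Devroye (1987) applied the Efron–Stein inequality to $L_1$ errors. Our Berry–Esseen bound combines a Stein coupling, in the line of Chatterjee (2008) and Chen and Röllin (2010), with the tensorization of maximal correlation of Witsenhausen (1975).

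Section 2 fixes notation. Section 3 states the limit theorems, Section 4 treats the test, and Section 5 lists what remains open. The theorems are proved in Appendix A, using the lemmas of Appendix B.

## 2. Notation and setting

Let $X=(X^1,\dots,X^p)$, where $p\ge2$, $X^l\in\mathbb R^{d_l}$ and $d=\sum_l d_l$. Let $X_1,\dots,X_n$ be independent copies of $X$. The null hypothesis is

$$\mathcal H_0:\quad X\text{ has a density of the form } f(x)=\prod_{l=1}^p f_l(x^l).$$

Each kernel $K_l$ is a probability density on $\mathbb R^{d_l}$. Put $K(u)=\prod_lK_l(u^l)$, $K_{l,h}=h^{-d_l}K_l(\cdot/h)$ and $K_h=h^{-d}K(\cdot/h)$. With $h=h_n>0$, define

$$f_n=\frac1n\sum_{i=1}^nK_h(\cdot-X_i),\qquad f_{n,l}=\frac1n\sum_{i=1}^nK_{l,h}(\cdot-X_i^l),\qquad g_n(y)=\prod_{l=1}^pf_{n,l}(y^l),$$

and

$$V_n=\int_{\mathbb R^d}|f_n-g_n|,\qquad W_n=\sqrt n\,(V_n-\mathbb EV_n),\qquad s_n^2=\operatorname{Var}W_n,\qquad\lambda_n=nh_n^d.$$

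We write $\Phi$ for the standard normal distribution function and $|S|$ for the Lebesgue measure of a set $S$.

## 3. Main results

We use two conditions on the kernels. The assumption of BBD implies both.

- **(A1)** Each $K_l$ is square integrable.
- **(A2)** Each $K_l$ vanishes outside the closed ball of radius $1/2$ centred at zero.

Under (A1), set

$$\rho(w)=\frac{\int K(u)K(u+w)\,du}{\|K\|_2^2},\qquad\varphi(r)=\frac2\pi\Big(r\arcsin r+\sqrt{1-r^2}-1\Big),\qquad\sigma^2=\|K\|_2^2\int_{\mathbb R^d}\varphi(\rho(w))\,dw.$$

This is the variance found by BBD. Since $0<\varphi(r)\le(1-2/\pi)r$ on $(0,1]$, we have $0<\sigma^2\le1-2/\pi$.

**Theorem 3.1.** *Assume (A1). For any positive sequence $(h_n)$, the following are equivalent.*

1. *$h_n\to0$ and $nh_n^d\to\infty$.*
2. *For every $f$ satisfying $\mathcal H_0$, $W_n\xrightarrow{\mathcal D}\mathcal N(0,\sigma^2)$, and all moments converge.*
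3. *There is a law $\mu\neq\delta_0$ such that $W_n\xrightarrow{\mathcal D}\mu$ for every $f$ satisfying $\mathcal H_0$.*

**Remark 3.1.** The proof of $1\Rightarrow2$ also applies to $\|f_n-\mathbb Ef_n\|_1$, for any density on $\mathbb R^d$: use a single block and omit the terms $R_l$ and $B_l$ below. For nonnegative kernels, this weakens the condition $nh_n^2\to\infty$ in the one-kernel theorem of Giné, Mason and Zaitsev (2003) to $nh_n\to\infty$.

To describe the threshold itself, let $\Pi_s$ be a Poisson process of intensity $s>0$ on $\mathbb R^d\times[0,1]$, and let $\Pi_{s,t}$ be its restriction to $\mathbb R^d\times[0,t]$. Put

$$N_s(u)=\sum_{(\xi,\tau)\in\Pi_s}K(u-\xi),\qquad\mathsf A_s=\int\big(|N_s(u)+K(u)-s|-|N_s(u)-s|\big)\,du,$$

$$a(s)=\mathbb E\mathsf A_s,\qquad b(s)=\mathbb E\operatorname{sgn}(N_s(0)-s),\qquad v(s)=\int_0^1\operatorname{Var}\big(\mathbb E[\mathsf A_s\mid\Pi_{s,t}]\big)\,dt.$$

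We say that there are *no ties* at $\lambda$ if $\mathbb P(N_s(0)=s)=0$ when $s=\lambda f(x)$, for almost every $x$ with $f(x)>0$.

**Theorem 3.2.** *Assume (A1) and $\mathcal H_0$, and let $nh_n^d\to\lambda\in[0,\infty)$.*

*(a) If $\lambda=0$, then $s_n\to0$. If $\lambda>0$, then $\liminf s_n^2\ge\mathbb E\,v(\lambda f(X))>0$.*

*(b) If $\lambda>0$ and there are no ties, then $W_n\xrightarrow{\mathcal D}\mathcal N(0,\sigma_\lambda^2(f))$, where*

$$\sigma_\lambda^2(f)=\mathbb E\,v(\lambda f(X))+\operatorname{Var}\Big(a(\lambda f(X))-\sum_{l=1}^p\mathbb E\big[b(\lambda f(X))\mid X^l\big]\Big).$$

*(c) For given $f$ and $K$, ties occur for at most countably many $\lambda$. They never occur if $|\{K>0\}|=\infty$, or if $|\{K=c\}|=0$ for all $c>0$.*

The next bound covers ties as well, and it does not require densities.

**Theorem 3.3.** *Assume (A2), and let $X^1,\dots,X^p$ be independent with arbitrary laws. Put $q=\max_l\mathbb P(\|X_1^l-X_2^l\|\le2h)$. For all $n\ge2$ and $h>0$ with $s_n>0$,*

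$$\sup_z\big|\mathbb P(W_n/s_n\le z)-\Phi(z)\big|\le C_p\Big(\frac{\sqrt q}{s_n^2}+\frac1{s_n^3\sqrt n}\Big),$$

*where $C_p$ depends only on $p$.*

**Corollary 3.1.** *Assume (A1), (A2) and $\mathcal H_0$. If $h_n\to0$ and $\liminf nh_n^d>0$, then $W_n/s_n\xrightarrow{\mathcal D}\mathcal N(0,1)$. If also each $f_l\in L_2$, the Kolmogorov distance is $O(h_n^{\min_ld_l/2})$.*

Below the threshold the scale of the fluctuations changes.

**Theorem 3.4.** *Assume (A2) and $\mathcal H_0$, with all $K_l$ and $f_l$ bounded. Suppose that $\lambda_n\to0$ and $nh_n^{d_l}\to\infty$ for every $l$. Put $S=\{K>0\}$ and $\gamma(X)=f(X)+\sum_l\mathbb E[f(X)\mid X^l]$. Then*

$$W_n/\lambda_n\xrightarrow{\mathcal D}\mathcal N\big(0,\,4|S|^2\operatorname{Var}\gamma(X)\big).$$

**Remark 3.2.** Since $\operatorname{Var}\gamma(X)\ge\operatorname{Var}f(X)$, this limit is degenerate only for uniform densities. Some lower bound on $h_n$ is unavoidable. Under (A2), if $n^2q\to0$, then with probability tending to one no two kernel supports meet in any block, and $V_n=2-2n^{1-p}$.

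## 4. Calibration of the test

The centring $\mathbb EV_n$ is unknown. For independent uniform permutations $\pi=(\pi_1,\dots,\pi_p)$ of $\{1,\dots,n\}$, let $V_n^\pi$ be the statistic computed from the points $(X^1_{\pi_1(i)},\dots,X^p_{\pi_p(i)})$, $i\le n$. Let $\bar V_n$ be the average of $m_n\ge1$ such values, obtained from independent draws of $\pi$, and put

$$T_n=\frac{\sqrt n\,(V_n-\bar V_n)}{\sigma\sqrt{1+1/m_n}}.$$

We reject $\mathcal H_0$ when $T_n>\Phi^{-1}(1-\alpha)$.

**Theorem 4.1.** *Assume (A1), $h_n\to0$ and $nh_n^d\to\infty$. Let $(m_n)$ be any sequence of positive integers.*

*(a) Under $\mathcal H_0$, $T_n\xrightarrow{\mathcal D}\mathcal N(0,1)$.*

*(b) If $X^1,\dots,X^p$ are not mutually independent, then $T_n\to\infty$ in probability, whether or not $X$ has a density.*

In particular, $m_n=1$ is allowed. The classical Monte Carlo permutation test is exact, but in its nonrandomized form it needs at least $1/\alpha-1$ permutations.

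## 5. Concluding remarks

Theorem 3.1 settles the range of bandwidths for which $W_n$ is asymptotically distribution-free and nondegenerate. Theorem 4.1 gives a usable test on all of that range.

Three questions remain. We do not know whether the exponent in Corollary 3.1 is optimal. At the exceptional values of $\lambda$ in Theorem 3.2(c), we have proved normality only for compactly supported kernels. When $nh_n^d\to0$, we have identified the exact scale only for nonuniform densities satisfying the assumptions of Theorem 3.4.

## Appendix A. Proof of theorems

Lemma B.1 gives the local limit of $f_n-g_n$. Lemmas B.2 and B.3 turn it into a description of the effect of one observation, from which the martingale central limit theorem follows. Lemma B.4 is the variance bound behind necessity. Lemma B.5 is the covariance estimate for Theorem 3.3, and Lemma B.6 handles permutations.

We use the Efron–Stein inequality in the following form. If $G$ is a function of independent variables, and $G_k$ is a function of all but the $k$th and of independent auxiliary variables, then $\operatorname{Var}G\le\sum_k\mathbb E(G-G_k)^2$.

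**Increments.** For a family $\mathcal X$ of at most $n$ points of $\mathbb R^d$, put

$$\hat f_l=\frac1n\sum_{z\in\mathcal X}K_{l,h}(\cdot-z^l),\qquad\Xi_{\mathcal X}(y)=\sum_{z\in\mathcal X}K_h(y-z)-n\prod_l\hat f_l(y^l),\qquad F(\mathcal X)=\|\Xi_{\mathcal X}\|_1.$$

For the full sample, $F=nV_n$. If $\mathcal X$ has fewer than $n$ points, adding a point $x$ changes $\Xi_{\mathcal X}$ by $K_h(\cdot-x)-\sum_lR_l$, where

$$R_l(y)=K_{l,h}(y^l-x^l)\prod_{j<l}\hat f_j^+(y^j)\prod_{j>l}\hat f_j(y^j)\tag{A.1}$$

and $\hat f_j^+$ is computed from $\mathcal X\cup\{x\}$. Hence $\Delta(x;\mathcal X)=F(\mathcal X\cup\{x\})-F(\mathcal X)$ satisfies $|\Delta|\le p+1$.

Let $\mathcal X_{-i}$ be the sample without $X_i$, let $\Delta_i=\Delta(X_i;\mathcal X_{-i})$, and let $\mathcal F_i=\sigma(X_1,\dots,X_i)$. Then

$$W_n=n^{-1/2}\sum_{i=1}^nD_i,\qquad D_i=\mathbb E[\Delta_i\mid\mathcal F_i]-\mathbb E[\Delta_i\mid\mathcal F_{i-1}],\qquad|D_i|\le2(p+1).\tag{A.2}$$

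By Azuma's inequality, each moment of $W_n$ is bounded in $n$. So convergence in law of $W_n$ implies convergence of its moments.

Put $\chi(z,c)=\int_0^1\operatorname{sgn}(z+\theta c)\,d\theta$. Then $|z+c|-|z|=c\,\chi(z,c)$ and $|\chi|\le1$. The function $\chi$ is homogeneous of degree zero and continuous off the origin.

**Local objects.** Call **(S)** the situation in which (A1) and $\mathcal H_0$ hold, $h\to0$, and $\lambda_n\to\lambda\in(0,\infty]$. Then $nh^{d_l}\to\infty$ for each $l$. Put

$$\bar f_l=f_l*K_{l,h},\qquad\bar R_l(y)=K_{l,h}(y^l-x^l)\prod_{j\ne l}\bar f_j(y^j),\qquad Y_{\mathcal X}=\lambda_n^{-1/2}h^d\,\Xi_{\mathcal X},$$

$$A(x;\mathcal X)=\int\big(|\Xi_{\mathcal X}+K_h(\cdot-x)|-|\Xi_{\mathcal X}|\big)=\int K(u)\,\chi\big(Y_{\mathcal X}(x+hu),\lambda_n^{-1/2}K(u)\big)\,du,$$

$$B_l(x^l;\mathcal X)=\int\big(|\Xi_{\mathcal X}|-|\Xi_{\mathcal X}-\bar R_l|\big).$$

For $f(x)>0$, define a centred noise $M^x$ on $\mathbb R^d\times[0,1]$ as follows.

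- If $\lambda<\infty$, it is $\lambda^{-1/2}$ times a compensated Poisson measure of intensity $\lambda f(x)$.
- If $\lambda=\infty$, it is Gaussian white noise of intensity $f(x)$.

Let $\mathcal M_t$ be generated by the noise on $\mathbb R^d\times[0,t]$. With $\infty^{-1/2}=0$, set

$$Z^x(u)=\int K(u-\xi)\,M^x(d\xi,d\tau),\qquad\mathsf A^x=\int K(u)\,\chi\big(Z^x(u),\lambda^{-1/2}K(u)\big)\,du,$$

$$\bar a(x)=\mathbb E\mathsf A^x,\qquad\bar b(x)=\mathbb E\operatorname{sgn}Z^x(0),\qquad\bar v(t)=\int\operatorname{Var}\big(\mathbb E[\mathsf A^x\mid\mathcal M_t]\big)f(x)\,dx.$$

For $\lambda<\infty$ we have $\mathsf A^x=\mathsf A_{\lambda f(x)}$, $\bar a=a(\lambda f)$, $\bar b=b(\lambda f)$ and $\int_0^1\bar v=\mathbb E\,v(\lambda f(X))$. For $\lambda=\infty$, $Z^x(0)$ has no atom, and we say that there are no ties.

### Proof of Theorems 3.1 and 3.2

*Step 1: conditional variances.* Assume (S), fix $t\in(0,1)$, and let $i=\lceil nt\rceil$. Write $\operatorname{Var}_f$ for the variance in $x$ under the density $f$. By (A.2),

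$$\mathbb E[D_i^2\mid\mathcal F_{i-1}]=\operatorname{Var}_f\,\mathbb E[\Delta(x;\mathcal X_{-i})\mid\mathcal F_{i-1}].$$

By Lemma B.2, the function inside equals $\phi+\zeta$ up to an error tending to zero in $L_2(\mathbb P\otimes f)$, where

$$\phi(x)=\mathbb E[A(x;\mathcal X_{-i})\mid\mathcal F_{i-1}]-\bar a(x),\qquad\zeta(x)=\bar a(x)-\sum_l\mathbb E[B_l(x^l;\mathcal X_{-i})\mid\mathcal F_{i-1}].$$

Each summand in the last sum is bounded and depends on $x$ through one block only. By Lemma B.3(b), $\int\phi f$ and $\int\phi\zeta f$ therefore tend to zero in $L_1$. Lemma B.3(a) now gives

$$\mathbb E[D_i^2\mid\mathcal F_{i-1}]=\bar v(t)+\operatorname{Var}_f\zeta+o_{L_1}(1).$$

Since $s_n^2=\int_0^1\mathbb ED_{\lceil nt\rceil}^2\,dt$, Fatou's lemma yields

$$\liminf s_n^2\ge\int_0^1\bar v(t)\,dt.\tag{A.3}$$

If there are no ties, Lemma B.3(c) identifies the limit of $\operatorname{Var}_f\zeta$. Dominated convergence in $t$ then gives, in $L_1$,

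$$\frac1n\sum_i\mathbb E[D_i^2\mid\mathcal F_{i-1}]\to\int_0^1\bar v(t)\,dt+\operatorname{Var}\Big(\bar a(X)-\sum_l\mathbb E[\bar b(X)\mid X^l]\Big).\tag{A.4}$$

A martingale whose increments are uniformly $o(1)$ and whose conditional variance converges in probability to a constant is asymptotically normal with that variance (Hall and Heyde, 1980, Section 3.2). So $W_n$ has a centred normal limit with variance given by (A.4). This proves Theorem 3.2(b).

*Step 2: the case $\lambda=\infty$.* By symmetry, $\bar a=\bar b=0$. Take two copies of $Z^x$ that share the noise up to time $t$ and are independent afterwards. Their values at $u$ and $u'$ have correlation $t\rho(u-u')$. The signs of two centred jointly Gaussian variables with correlation $r$ have covariance $\frac2\pi\arcsin r$. Therefore

$$\bar v(t)=\iint K(u)K(u')\frac2\pi\arcsin\big(t\rho(u-u')\big)\,du\,du'=\|K\|_2^2\int\rho(w)\frac2\pi\arcsin(t\rho(w))\,dw.$$

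Since $\varphi(0)=0$ and $\varphi'=\frac2\pi\arcsin$, integration in $t$ gives $\int_0^1\bar v=\sigma^2$. This proves $1\Rightarrow2$. The implication $2\Rightarrow3$ is trivial.

*Step 3: necessity.* Suppose that 3 holds and 1 fails. We show that, for a suitable $f$, $\liminf s_n^2$ is as small as we please. Since $\int w^2\,d\mu\le\liminf s_n^2$, this forces $\mu=\delta_0$, a contradiction.

Suppose first that $\lambda_n\to\lambda<\infty$ along a subsequence. Take $f$ uniform on a cube of volume $1/\varepsilon$. By Lemma B.4, $\liminf s_n^2\le16p\int\min(K,\lambda\varepsilon)$, which tends to zero with $\varepsilon$.

Otherwise $h_n\ge h_0>0$ along a subsequence. Take $f$ uniform on $[0,\varepsilon]^d$ and put

$$\omega=\max_l\sup_{\|w\|_\infty\le\varepsilon/h_0}\|K_l(\cdot+w)-K_l\|_1.$$

Replacing one $X_i^l$ by $0$ changes each of $f_n$ and $g_n$ by at most $\omega/n$ in $L_1$. The Efron–Stein inequality gives $s_n^2\le4p\omega^2$, and $\omega\to0$ as $\varepsilon\to0$. Theorem 3.1 is proved.

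*Step 4: Theorem 3.2(a).* The case $\lambda=0$ follows from Lemma B.4. For $\lambda>0$, by (A.3) it suffices to show that $v(s)>0$ for all $s>0$. We have

$$\mathsf A_s=1-2\int\min\{K(u),(s-N_s(u))^+\}\,du.$$

The variable $N_s(u)$ has mean $s$ and positive variance, so $\mathbb E\mathsf A_s<1$.

Now add to $\Pi_s$ a number $k$ of independent points with a fixed, everywhere positive density. By Mecke's formula, the resulting law is absolutely continuous with respect to that of $\Pi_s$. As $k\to\infty$, each $N_s(u)$ tends to infinity almost surely, so the mean of $\mathsf A_s$ under this law tends to $1$. Hence $\mathsf A_s$ is not almost surely constant. Since $\mathbb E[\mathsf A_s\mid\Pi_{s,t}]\to\mathsf A_s$ in $L_2$ as $t\uparrow1$, we get $v(s)>0$.

*Step 5: Theorem 3.2(c).* If $|\{K>0\}|=\infty$, then $N_s(0)$ is infinitely divisible with infinite Lévy measure, so it has no atoms (Sato, 1999, Theorem 27.4). Otherwise it is compound Poisson. Its positive atoms are then finite sums of values $c>0$ with $|\{K=c\}|>0$, and these sums form a countable set independent of $s$. A tie requires $\lambda$ to be the ratio of such a sum to an atom of the law of $f(X)$. ∎

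### Proof of Theorem 3.3

Here $C$ denotes constants depending only on $p$.

*Step 1: Stein's method.* This is the smoothing argument for bounded couplings of Rinott and Rotar (1997) and Chen and Röllin (2010). Put

$$W=\frac{W_n}{s_n},\qquad\eta_i=\frac{D_i}{s_n\sqrt n},\qquad\delta_i=\frac{\Delta_i}{s_n\sqrt n},\qquad\beta=\frac{p+1}{s_n\sqrt n},\qquad\Lambda=\sum_i\eta_i\delta_i.$$

Then $|\eta_i|\le2\beta$ and $|\delta_i|\le\beta$. The variable $W-\delta_i$ is a function of $\mathcal X_{-i}$, and $\mathbb E[\eta_i\mid\mathcal X_{-i}]=0$. So, for Lipschitz $\psi$,

$$\mathbb E[W\psi(W)]=\sum_i\mathbb E\big[\eta_i\{\psi(W)-\psi(W-\delta_i)\}\big].\tag{A.5}$$

Taking $\psi(w)=w$ gives $1=\mathbb E\Lambda\le2n\beta^2$. Hence $\varepsilon:=8n\beta^3\ge\beta$.

Let $\kappa$ be the Kolmogorov distance to be bounded. Let $H$ equal $1$ on $(-\infty,z]$, equal $0$ on $[z+\varepsilon,\infty)$, and be linear in between. The bounded solution of $\psi'(w)-w\psi(w)=H(w)-\int H\,d\Phi$ satisfies $|\psi|\le2$ and $|\psi'|\le2$ (Chen, Goldstein and Shao, 2011, Lemma 2.4). For $|r|\le\beta$, the equation gives

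$$|\psi'(w+r)-\psi'(w)|\le2\beta(1+|w|)+\frac\beta\varepsilon\,\mathbf 1\{z-\varepsilon\le w\le z+2\varepsilon\}.$$

At $w=W$, the indicator has expectation at most $2\kappa+3\varepsilon$. By (A.5),

$$\Big|\mathbb EH(W)-\int H\,d\Phi\Big|\le2\sqrt{\operatorname{Var}\Lambda}+2n\beta^3\Big(7+\frac{2\kappa}\varepsilon\Big).$$

Also, $\kappa$ exceeds the supremum over $z$ of the left side by at most $\varepsilon$. Therefore

$$\kappa\le4\sqrt{\operatorname{Var}\Lambda}+44n\beta^3.\tag{A.6}$$

*Step 2: $\Delta_i$ is an average of local terms.* Put $\theta(y)=\chi(\Xi_{\mathcal X_{-i}}(y),\,\Xi(y)-\Xi_{\mathcal X_{-i}}(y))$, where $\Xi$ is computed from the full sample. Then

$$\Delta_i=\int\theta\,K_h(\cdot-X_i)-\sum_l\int\theta R_l.$$

Expanding the kernel estimates in (A.1) writes $\Delta_i$ as a linear combination, with nonrandom coefficients, of the terms

$$\Theta(k)=\int K(u)\,\theta\big((X^1_{k_1},\dots,X^p_{k_p})+hu\big)\,du,\qquad k\in\{1,\dots,n\}^p.$$

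In each of the $p+1$ integrals, an index $k_l$ is either fixed at $i$ or summed over at most $n$ values with weight $1/n$.

We have $|\Theta(k)|\le1$. By (A2), $\Theta(k)$ is unaffected by any $X_m^l$ with $\|X_m^l-X_{k_l}^l\|>h$. So it is local in the sense of Lemma B.5, with one anchor in each block.

*Step 3: covariances.* Fix $i\ne j$ and take two further independent samples $(X'_m)$ and $(X''_m)$. Put

$$\tilde D_i=\Delta_i(X_1,\dots,X_i,X'_{i+1},\dots,X'_n)-\Delta_i(X_1,\dots,X_{i-1},X'_i,\dots,X'_n).$$

Define $\tilde D_j$ in the same way from $(X''_m)$. Given the original sample, these two variables are independent, with means $D_i$ and $D_j$. Hence

$$\operatorname{Cov}(\Delta_iD_i,\Delta_jD_j)=\operatorname{Cov}(\Delta_i\tilde D_i,\Delta_j\tilde D_j).$$

Expand all four factors as in Step 2. The terms in which the two sides share an observation index have total absolute weight at most $C/n$. Every other term is a covariance of two local variables with disjoint sets of anchors, at most two per block. Lemma B.5 bounds it by $Cq$.

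It follows that $\operatorname{Var}\Lambda\le C(q+1/n)/s_n^4$. Insert this in (A.6) and use $s_n\le2(p+1)$. ∎

### Proof of Corollary 3.1

Theorems 3.1 and 3.2(a), applied along subsequences, give $\liminf s_n>0$. The marginal laws have no atoms, so $q\to0$. If $f_l\in L_2$, the density of $X_1^l-X_2^l$ is at most $\|f_l\|_2^2$, and so $q=O(h^{\min_ld_l})$. Finally, $n^{-1/2}=O(h^{d/2})$. Apply Theorem 3.3. ∎

### Proof of Theorem 3.4

Put $G=\int\min(nf_n,ng_n)=n(1-V_n/2)$, so that $W_n=-2(G-\mathbb EG)/\sqrt n$. In (A.1) take $\mathcal X=\mathcal X_{-1}$ and $x=X_1$. Put $R=\sum_lR_l$ and $\Sigma=\sum_{k\ge2}K_h(\cdot-X_k)$. The quantity $\int\min(\Sigma,ng_n-R)$ does not involve $X_1$, and $G$ exceeds it by $I_1+I_2$, where

$$I_1=\int\min\{R,(\Sigma-ng_n+R)^+\},\qquad I_2=\int\min\{K_h(\cdot-X_1),(ng_n-\Sigma)^+\}.$$

It suffices to prove that $(I_1+I_2)/\lambda_n\to|S|\gamma(X_1)$ in $L_2$. The Efron–Stein inequality then shows that $G/\lambda_n-|S|\sum_i\gamma(X_i)$ has variance $o(n)$, and the classical central limit theorem concludes.

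Put $\tilde f_j=\hat f_j+\|K_j\|_\infty/(nh^{d_j})$, so that $\hat f_j\le f_{n,j}\le\tilde f_j$. Fix $u\in S$. Evaluated at $X_k^j+hu^j$, these three functions tend in probability to $f_j(X_k^j)$. Their moments of each order are bounded uniformly in $n$ and $u$, by comparison with binomial variables.

Let $\nu(y)=\#\{k\ge2:y\in X_k+hS\}$. With probability $1-O(\lambda_n)$, we have $\nu(X_1+hu)=0$ and $\nu(X_2+hu)=1$. Consequently, in $L_2$,

$$\frac{I_2}{\lambda_n}=\int_S\min\Big\{\frac{K(u)}{\lambda_n},\Big(g_n-\frac\Sigma n\Big)^+(X_1+hu)\Big\}\,du\to|S|f(X_1).$$

The integrand of $I_1$ can be written as $\nu wR$ with $0\le w\le1$, and with $w=1$ wherever $\nu=1$ and $\Sigma\ge ng_n$. Hence $I_1/\lambda_n=\sum_l\int_SJ_l(u)\,du$, where

$$J_l(u)=\frac1n\sum_{k\ge2}K_{l,h}(X_k^l+hu^l-X_1^l)\,\omega_k.$$

Here $\omega_k$ is the value at $X_k+hu$ of $w$ times the product over $j\ne l$ in (A.1).

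We have $\omega_k\le\prod_{j\ne l}\tilde f_j(X_k^j+hu^j)$, and this bound is independent of block $l$. Minkowski's inequality, applied conditionally on that block, shows that $J_l(u)$ is bounded in $L_4$, uniformly in $n$ and $u$.

Also $\omega_2\ge\mathbf 1_{\mathcal E}\prod_{j\ne l}\hat f_j(X_2^j+hu^j)$, where

$$\mathcal E=\Big\{\nu(X_2+hu)=1,\ \lambda_n\prod_j\tilde f_j(X_2^j+hu^j)\le K(u)\Big\},\qquad\mathbb P(\mathcal E)\to1.$$

Both bounds on $\omega_2$ are independent of $X_1$ and tend in $L_1$ to $\prod_{j\ne l}f_j(X_2^j)$. Since $\mathbb EK_{l,h}(y-X_1^l)\le\|f_l\|_\infty$ for all $y$, replacing each $\omega_k$ by $\prod_{j\ne l}f_j(X_k^j)$ changes $J_l(u)$ by $o_{L_1}(1)$.

Given $X_1$, what remains is an average of independent terms. Its variance is $O(1/(nh^{d_l}))$, and its mean tends in probability to $f_l(X_1^l)\prod_{j\ne l}\int f_j^2=\mathbb E[f(X_1)\mid X_1^l]$. The $L_4$ bound upgrades this to convergence in $L_2$, and we integrate over $u\in S$. ∎

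### Proof of Theorem 4.1

(a) Let $\mathcal G$ be generated by the $p$ unordered marginal samples. Given $\mathcal G$, the variable $W_n$ and its $m_n$ permuted versions are independent and identically distributed. By passing to subsequences, we may assume that $m_n$ is constant or tends to infinity.

If $m_n$ is constant, apply Lemma B.6 to $\psi(w)=\cos cw$ and $\psi(w)=\sin cw$. With Theorem 3.1, this shows that $\mathbb E[e^{icW_n}\mid\mathcal G]\to e^{-\sigma^2c^2/2}$ in probability. The $m_n+1$ variables thus converge jointly to independent $\mathcal N(0,\sigma^2)$ variables, which gives the claim.

If $m_n\to\infty$, Lemma B.6 with $\psi(w)=w$ gives

$$n\,\mathbb E(\bar V_n-\mathbb EV_n)^2\le\operatorname{Var}\mathbb E[W_n\mid\mathcal G]+s_n^2/m_n\to0.$$

Theorem 3.1 again gives the claim.

(b) Almost surely, $f_n\,dy$ converges weakly to the law of $X$, and $g_n\,dy$ to the product of its marginals. Choose a continuous function bounded by $1$ whose integrals under these two laws differ. Testing against it shows that $\liminf V_n\ge c$ almost surely, for a constant $c>0$. It remains to prove that $\mathbb EV_n^\pi\to0$.

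Let $f_n^\pi$ be the joint estimate computed from the permuted sample. Averaging over $\pi$ gives $\mathbb E_\pi f_n^\pi=g_n$. For nonnegative numbers $c_1,\dots,c_n$ and $i\ne k$,

$$0\le\mathbb E\,c_{\pi_l(i)}c_{\pi_l(k)}\le\Big(\frac1n\sum_jc_j\Big)^2.$$

So the summands of $f_n^\pi(y)$ have nonpositive covariances, and $\int\operatorname{Var}_\pi f_n^\pi\le\|K\|_2^2/\lambda_n$. For a bounded box $Q=\prod_lQ_l$, the Cauchy–Schwarz inequality gives

$$\mathbb EV_n^\pi=2\,\mathbb E\int(g_n-f_n^\pi)^+\le2|Q|^{1/2}\|K\|_2\lambda_n^{-1/2}+2\sum_l\mathbb P(X^l+hU^l\notin Q_l),$$

where $U$ has density $K$ and is independent of $X$. Let $n\to\infty$, and then let $Q$ increase to $\mathbb R^d$. ∎

## Appendix B. Technical lemmas

Assume (A1), $\mathcal H_0$ and $h\to0$. Call a pair $(x,u)$ *good* if $f(x)>0$ and, for all $l$ and $e\in\{1,2\}$,

$$\int K_l^e(u^l+w)\,|f_l(x^l-hw)-f_l(x^l)|\,dw\to0.\tag{B.1}$$

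Taking tensor products shows that (B.1) then also holds with $K$ and $f$ in place of $K_l$ and $f_l$.

Translation is continuous in $L_1$, so the left side of (B.1) tends to zero in $L_1(dx^l\otimes K_l(u^l)\,du^l)$. Hence every subsequence has a further subsequence along which almost every pair under $f\otimes K$ is good. The conclusions of Lemmas B.2–B.4 can be checked along subsequences, so we assume this from now on.

**Lemma B.1.** *Assume (S). Let $\mathcal X_1,\dots,\mathcal X_m$ be samples from $f$ with sizes between $n-3$ and $n-1$. Suppose that they share $i_n$ points, with $i_n/n\to t$, and that all their other points are independent. If the pairs $(x_r,u_r)$ are good, then*

$$\big(Y_{\mathcal X_r}(x_r+hu_r)\big)_{r\le m}\xrightarrow{\mathcal D}\big(Z_r^{x_r}(u_r)\big)_{r\le m}.$$

*Fields with distinct $x$ are independent. For a given $x$, the $Z_r^x$ are copies of $Z^x$ that share the noise up to time $t$ and have independent noises afterwards.*

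*Proof.* Put $y_r=x_r+hu_r$ and $N_r=\sum_{z\in\mathcal X_r}K((y_r-z)/h)$. By (B.1), $\bar f_l(y_r^l)\to f_l(x_r^l)$ and $\operatorname{Var}\hat f_l(y_r^l)=O(1/(nh^{d_l}))$. Hence

$$\lambda_n^{1/2}(\hat f_l-\bar f_l)(y_r^l)=O_{\mathbb P}\big(h^{(d-d_l)/2}+\lambda_n^{1/2}/n\big)=o_{\mathbb P}(1).$$

It follows that $Y_{\mathcal X_r}(y_r)=\lambda_n^{-1/2}(N_r-\mathbb EN_r)+o_{\mathbb P}(1)$.

Fix real numbers $c_r$. Write $\lambda_n^{-1/2}\sum_rc_r(N_r-\mathbb EN_r)=\sum_k(\zeta_k-\mathbb E\zeta_k)$, with one independent term for each distinct sample point. By (B.1), $\mathbb E|\zeta_k|=O(\lambda_n^{-1/2}h^d)$, so $\sum_k(\mathbb E|\zeta_k|)^2=O(h^d)$. With $\Psi(z)=e^{iz}-1-iz$, the logarithm of the characteristic function is therefore $\sum_k\mathbb E\Psi(\zeta_k)+o(1)$.

We have $|\Psi(z+z')-\Psi(z)-\Psi(z')|\le|zz'|$. Thus terms with different $x_r$ can be separated, at a total cost bounded by a constant times

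$$\sum_{x_r\ne x_{r'}}h^{-d}\,\mathbb E\big[K((y_r-X)/h)\,K((y_{r'}-X)/h)\big].$$

Each summand tends to zero. Indeed, $X$ lies at distance at least $\delta=\|x_r-x_{r'}\|/2$ from one of the two points, say $x_r$. On that event, apply the Cauchy–Schwarz inequality and

$$\int_{\|w\|\ge\delta/h}K^2(u_r+w)f(x_r-hw)\,dw\to0,$$

which follows from (B.1).

Now fix $x$ and let $L(w)=\sum c_rK(u_r+w)$, summed over some indices with $x_r=x$. Since $|\Psi(z)|\le z^2/2$, (B.1) and dominated convergence give

$$\lambda_n\int\Psi(\lambda_n^{-1/2}L(w))f(x-hw)\,dw\to f(x)\int\Psi_\lambda(L(w))\,dw,$$

where $\Psi_\lambda(z)=\lambda\Psi(z/\sqrt\lambda)$ and $\Psi_\infty(z)=-z^2/2$. The shared points contribute $t$ times this limit, with all such indices in $L$. The remaining points of $\mathcal X_r$ contribute $1-t$ times the limit with the single index $r$. The total is the characteristic exponent of the stated law. ∎

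**Lemma B.2.** *Assume (S). Let $\mathcal X$ be a sample of size $n-1$, independent of $X$. Then*

$$\Delta(X;\mathcal X)=A(X;\mathcal X)-\sum_lB_l(X^l;\mathcal X)+o_{L_2}(1).$$

*Proof.* All terms are bounded, so convergence in probability suffices. Since $h\to0$ and $nh^{d_j}\to\infty$, each of $\hat f_j$, $\hat f_j^+$ and $\bar f_j$ tends to $f_j$ in $L_1$, in probability (Devroye, 1983). Hence $\|R_l-\bar R_l\|_1\to0$ in probability, and we may replace $R_l$ by $\bar R_l$.

For real $z,c_0,\dots,c_p$, induction on the number of terms gives

$$\Big|\,\big|z+\textstyle\sum_jc_j\big|-|z|-\sum_j\big(|z+c_j|-|z|\big)\Big|\le2\sum_{j<k}\min(|c_j|,|c_k|).$$

It remains to check that any two of the densities $K_h(\cdot-x),\bar R_1,\dots,\bar R_p$ have a minimum whose integral tends to zero. For any two of them, there is a block $j$ in which one has marginal $K_{j,h}(\cdot-x^j)$ and the other has marginal $\bar f_j$. The first concentrates at $x^j$, while the second converges to $f_j$ in $L_1$. This proves the claim. ∎

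**Lemma B.3.** *Assume (S). Let $\mathcal X$ be a sample of size between $n-3$ and $n-1$, independent of $X$. Let $\mathcal F$ be generated by $i_n$ of its points, with $i_n/n\to t$. Put $\phi(x)=\mathbb E[A(x;\mathcal X)\mid\mathcal F]-\bar a(x)$. The following limits hold in $L_2$.*

*(a) $\int\phi^2f\to\bar v(t)$.*

*(b) $\int\phi\,\bar af\to0$, and $\mathbb E[\phi(X)\mid X^l,\mathcal F]\to0$ for each $l$.*

*(c) If there are no ties, $B_l(X^l;\mathcal X)-\mathbb E[\bar b(X)\mid X^l]\to0$.*

*(d) If $\mathcal X^0$ consists of the last $n-3$ points of $\mathcal X$, then $A(X;\mathcal X)-A(X;\mathcal X^0)\to0$.*

*Proof.* Let $\tilde X_1,\dots,\tilde X_m$ each have density $f$. They may depend on one another, but are independent of the samples. Represent the integral over $u$ in each $A(\tilde X_r;\mathcal X_r)$ by an independent variable $U_r$ of density $K$. The pairs $(\tilde X_r,U_r)$ are almost surely good.

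The limit $(Z_r^{\tilde X_r}(U_r),\lambda^{-1/2}K(U_r))$ is almost surely not the origin, so it is a continuity point of $\chi$. Condition on the pairs, apply Lemma B.1, and use dominated convergence. For any bounded function $\psi$ of the $\tilde X_r$, we get

$$\mathbb E\Big[\psi\prod_r\big(A(\tilde X_r;\mathcal X_r)-\bar a(\tilde X_r)\big)\Big]\to\mathbb E\Big[\psi\prod_r\big(\mathsf A_r^{\tilde X_r}-\bar a(\tilde X_r)\big)\Big].\tag{B.2}$$

A product of conditional expectations given $\mathcal F$ is the conditional expectation of a product over samples that share those $i_n$ points and are otherwise independent. So (B.2) computes the moments that we need.

For (a), take $m=2$ and $\tilde X_1=\tilde X_2$. This shows that the mean of $\int\phi^2f$ tends to $\bar v(t)$. Then take $m=4$, with $\tilde X_1=\tilde X_2$ independent of $\tilde X_3=\tilde X_4$. This shows that its second moment tends to $\bar v(t)^2$.

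For (b), take $m=2$. For the first claim let $\tilde X_1,\tilde X_2$ be independent, with $\psi=\bar a(\tilde X_1)\bar a(\tilde X_2)$. For the second, let them agree in block $l$ and be otherwise independent. In both cases they are almost surely distinct, because $p\ge2$. The two limiting factors are then conditionally independent and centred, so the second moments tend to zero.

For (d), expand the square and apply (B.2) with $t=1$ and $\tilde X_1=\tilde X_2$. The four terms have the same limit and cancel.

For (c), $\bar R_l$ is the density of $\tilde X+hU$, where $\tilde X^l=x^l$, the other blocks of $\tilde X$ are drawn from the $f_j$, and $U$ has density $K$. So $B_l$ is the average over $(\tilde X,U)$ of $\chi(Y_{\mathcal X}(\tilde X+hU),-\varepsilon_n)$, where

$$\varepsilon_n=\lambda_n^{-1/2}K_l(U^l)\prod_{j\ne l}h^{d_j}\bar f_j(\tilde X^j+hU^j).$$

At good pairs, $\varepsilon_n\to0$. In the absence of ties, $\chi$ is almost surely continuous at $(Z^{\tilde X}(U),0)$, and its value there has conditional mean $\bar b(\tilde X)$. Now argue as for the second claim in (b), with $t=1$. ∎

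**Lemma B.4.** *Assume (A1) and $\mathcal H_0$. If $\lambda_n\to\lambda<\infty$, then*

$$\limsup s_n^2\le16p\,\mathbb E\int\min\{K(u),\lambda f(X)\}\,du.$$

*Proof.* We use the self-bounding argument described in Boucheron, Lugosi and Massart (2013, Chapter 3). Let $\mu_n=\min(nf_n,ng_n)$ and $G=\int\mu_n=n(1-V_n/2)$. Put

$$\alpha_i(y)=K_h(y-X_i),\qquad\beta_{il}(y)=K_{l,h}(y^l-X_i^l)\prod_{j\ne l}f_{n,j}(y^j),$$

so that $\sum_i\alpha_i=nf_n$ and $\sum_i\beta_{il}=ng_n$. The variable $G_{il}=\int\min(nf_n-\alpha_i,\,ng_n-\beta_{il})$ does not involve $X_i^l$, and

$$0\le G-G_{il}\le\int\big(\alpha_i-(nf_n-\mu_n)\big)^++\int\big(\beta_{il}-(ng_n-\mu_n)\big)^+\le2.$$

For $c\ge0$, the function $z\mapsto(z-c)^+$ is superadditive on $[0,\infty)$. Hence $\sum_i(G-G_{il})\le2G$. The Efron–Stein inequality gives $\operatorname{Var}G\le4p\,\mathbb EG$, that is,

$$s_n^2\le16p\,\mathbb E\int\min(f_n,g_n)\le16p\int\mathbb E\min\{K(u),\lambda_ng_n(X_1+hu)\}\,du.$$

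The second inequality uses subadditivity of $z\mapsto\min(z,g_n)$. Moreover,

$$\mathbb E[\lambda_ng_n(X_1+hu)\mid X_1]\le n\prod_l\Big(h^{d_l}\bar f_l(X_1^l+hu^l)+\frac{K_l(u^l)}n\Big).$$

Since $p\ge2$ and $h\to0$, the right side tends to $\lambda f(X_1)$ at good pairs. Jensen's inequality and dominated convergence complete the proof. ∎

For the next lemma, let $(\xi_k)$ be a finite family of independent vectors. Each has a *type* $l\in\{1,\dots,p\}$ and the law of $X^l$. Given a set $I$ of indices, called *anchors*, put $\xi_k^I=\xi_k$ if $\xi_k$ is within distance $h$ of an anchor of the same type. Otherwise put $\xi_k^I=\dagger$, a fixed symbol. A variable is *$I$-local* if it is a function of $(\xi_k^I)_k$.

**Lemma B.5.** *Let $I$ and $J$ be disjoint, each with at most two indices of each type. Let $U$ be $I$-local and $U'$ be $J$-local, with $|U|,|U'|\le1$. Then $|\operatorname{Cov}(U,U')|\le Cpq$ for an absolute constant $C$.*

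*Proof.* Let $\mathcal E$ be the event that anchors of the same type, one from $I$ and one from $J$, are always more than $2h$ apart. Then $\mathbb P(\mathcal E^c)\le4pq$.

Obtain $\tilde U$ from $U$ by setting $\xi_k^I=\dagger$ for $k\in J$, and define $\tilde U'$ symmetrically. On $\mathcal E$ these variables equal $U$ and $U'$, so it suffices to bound $\operatorname{Cov}(\tilde U,\tilde U')$.

Let $\mathcal A$ be generated by all the anchors. The variable $\mathbb E[\tilde U\mid\mathcal A]$ depends only on the anchors in $I$, and $\mathbb E[\tilde U'\mid\mathcal A]$ only on those in $J$. They are independent, so

$$\operatorname{Cov}(\tilde U,\tilde U')=\mathbb E\operatorname{Cov}(\tilde U,\tilde U'\mid\mathcal A).$$

Given $\mathcal A$, the pairs $(\xi_k^I,\xi_k^J)$ with $k\notin I\cup J$ are independent. Witsenhausen (1975) proved that, for finitely many independent pairs, the maximal correlation between all first coordinates and all second coordinates is the largest maximal correlation of a single pair.

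Consider a pair of type $l$. On $\mathcal E$, the $h$-neighbourhoods of the two sets of anchors are disjoint. Call their probabilities $\alpha_l$ and $\beta_l$. Let $\psi=\psi(\xi_k^I)$ and $\psi'=\psi'(\xi_k^J)$, where after subtracting constants both functions vanish at $\dagger$. Then $\psi\psi'=0$, so their covariance is $-\mathbb E\psi\,\mathbb E\psi'$.

The Cauchy–Schwarz inequality gives $(1-\alpha_l)(\mathbb E\psi)^2\le\alpha_l\operatorname{Var}\psi$, and similarly for $\psi'$. When $\alpha_l+\beta_l<1$, the absolute correlation is thus at most

$$\Big(\frac{\alpha_l}{1-\beta_l}\cdot\frac{\beta_l}{1-\alpha_l}\Big)^{1/2}\le\alpha_l+\beta_l.$$

The final bound is trivial when $\alpha_l+\beta_l=1$. Hence, on $\mathcal E$, $|\operatorname{Cov}(\tilde U,\tilde U'\mid\mathcal A)|\le\sum_l(\alpha_l+\beta_l)$, and this sum has expectation at most $4pq$. ∎

**Lemma B.6.** *Assume (S) with $\lambda=\infty$, and let $\mathcal G$ be generated by the unordered marginal samples. If $\psi$ has bounded first and second derivatives, then $\operatorname{Var}\mathbb E[\psi(W_n)\mid\mathcal G]\to0$.*

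*Proof.* The conditional expectation is the average of $\psi(W_n)$ over blockwise permutations. We apply the Efron–Stein inequality to it as a function of the $np$ variables $X_i^l$.

Fix $l$. Replace $X_1^l$ by an independent copy $\tilde X^l$, which turns $X_1$ into $\tilde X_1$ and $W_n$ into $\tilde W_n$. Put

$$\Gamma=\sqrt n\,\{\psi(W_n)-\psi(\tilde W_n)\},$$

a bounded variable. A simultaneous permutation of all blocks leaves $W_n$ unchanged, so we need only permute the blocks $j\ne l$. It therefore suffices to show that the average $\bar\Gamma$ of $\Gamma$ over those permutations tends to zero in $L_2$.

Let $\Gamma_k$ be the value of $\Gamma$ after exchanging $X_1^j$ and $X_k^j$ for all $j\ne l$. Then $\bar\Gamma$ is also the permutation average of $(n-1)^{-1}\sum_{k\ge2}\Gamma_k$. Jensen's inequality and exchangeability give

$$\mathbb E\bar\Gamma^2\le O(1/n)+|\mathbb E\,\Gamma_2\Gamma_3|.$$

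Let $\mathcal X^0=\{X_4,\dots,X_n\}$ and $W^0=(F(\mathcal X^0)-n\mathbb EV_n)/\sqrt n$. Both $W_n$ and $\tilde W_n$ are within $3(p+1)/\sqrt n$ of $W^0$. Use Taylor's formula, Lemma B.2, and Lemma B.3(c),(d) with $\bar b=0$, to get

$$\Gamma=\psi'(W^0)\{A(X_1;\mathcal X^0)-A(\tilde X_1;\mathcal X^0)\}+o_{L_2}(1).$$

The exchanges with $k=2,3$ preserve both $\mathcal X^0$ and the joint law of the variables. So the same expansion holds for $\Gamma_2$ and $\Gamma_3$, with the blocks $j\ne l$ of $X_1$ and $\tilde X_1$ replaced by those of $X_k$.

Given $(\mathcal X^0,X_1^l,\tilde X^l)$, the two leading terms are independent. Their common mean is

$$\psi'(W^0)\{\bar A(X_1^l)-\bar A(\tilde X^l)\},\qquad\bar A(x^l)=\mathbb E[A(X;\mathcal X^0)\mid X^l=x^l,\mathcal X^0].$$

This tends to zero in $L_2$ by Lemma B.3(b), with $t=1$ and $\bar a=0$. Hence $\mathbb E\,\Gamma_2\Gamma_3\to0$. ∎
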